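# The Complexity of Sequential Information Elicitation with Unequal Priors

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the multi-party computation game of Smorodinsky and Tennenholtz, in which a center computes an anonymous function of secrets that are costly for the agents to access. They showed that the existence of an appropriate mechanism can be decided in polynomial time when communication is by broadcast and all secrets have the same prior, and they left unequal priors open. We show that with unequal priors the problem is PSPACE-complete, even if only three agents have a positive cost. For the majority function it is already NP-hard. We also solve the existence problem for mechanisms that use private channels and randomness, for any fixed number of distinct priors. In that setting an appropriate mechanism of minimum cost can be found in polynomial time, and for a common prior existence is characterized by $n$ explicit inequalities.

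## 1 Introduction

A group of agents wishes to learn a function of their secret bits. Each agent must pay in order to look at his own bit, so he may prefer to guess and rely on the others. A center approaches the agents one at a time. Its mechanism is *appropriate* if, in some equilibrium, the function is always computed correctly.

Smorodinsky and Tennenholtz (2004) studied this setting for anonymous functions, public replies and a common prior. Their High Cost First (HCF) rule approaches the most expensive agent who is currently willing to compute. They proved that HCF is appropriate whenever any mechanism is, and derived a criterion for existence and a polynomial algorithm that checks it. Among the questions they left open are unequal priors, probabilistic mechanisms, and the cost of elicitation.

With unequal priors, HCF can fail.

**Example 1** *Three agents wish to know whether their secrets are all equal. The secrets equal 1 with probabilities 0.5, 0.2, 0.9, the costs are 0.06, 0.08, 0.07, and a correct answer is worth 1. An agent who guesses loses the probability that he is pivotal times the probability that his guess is wrong.*

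*Initially these losses are 0.13, 0.10, 0.05, so HCF approaches agent 2. If he replies 0, each of the others loses only 0.05 by guessing, and neither will compute.*

*The center should start with agent 1. After a reply of 1 it approaches agent 2, whose loss is then 0.18. After a reply of 0 it approaches agent 3, whose loss is then 0.08. The last agent, if needed, is surely pivotal and computes.*

One might hope to replace HCF by a better rule. Our main theorem shows that no efficient existence test is possible unless P = PSPACE. The situation changes when the center can keep the history to itself.

**Example 2** *Three agents with fair secrets and a common cost $c$ wish to compute the majority. Under broadcast the first agent computes only if $c\le 0.25$. Suppose instead that the center uses a hidden, uniformly random order. Each agent is approached with probability 5/6 and is pivotal with probability 1/2. When approached, he is therefore pivotal with probability 3/5, and he computes whenever $c\le0.3$. Theorem 4 shows that no mechanism tolerates a higher cost.*

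Our contributions are the following:

- We determine the complexity of the existence problem under broadcast with arbitrary priors: it is PSPACE-complete (Theorem 1).
- We show that it is NP-hard for simple majority (Theorem 2). With private channels the same problem is polynomial (Proposition 1).
- We extend polynomial verification from broadcast mechanisms with one prior to all private probabilistic mechanisms with any fixed number of priors. The algorithm constructs a cheapest mechanism off-line (Theorem 3).
- For a common prior we give an explicit existence criterion, and show that a lottery over $n$ fixed orders suffices (Theorem 4).

## 2 Model

The set of agents is $N=\{1,\dots,n\}$. The secrets $s_j\in\{0,1\}$ are independent, and $q_j=\Pr(s_j=1)\in(0,1)$ is the *prior* of agent $j$. He can compute his secret at a cost $c_j\in[0,1)$. The target is a nonconstant anonymous function $G(s)=g(s_1+\dots+s_n)\in\{0,1\}$. An agent receives 1 if the center outputs $G(s)$ and 0 otherwise, and he pays his cost if he computes. An instance consists of the list $g(0),\dots,g(n)$ and the rational numbers $q_j,c_j$, written in binary.

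Put $\mu_j=\min(q_j,1-q_j)$, and call $\theta_j=c_j/\mu_j$ the *threshold* of $j$. In our constructions we specify thresholds, which determine the costs.

### 2.1 Broadcast Mechanisms

Given the replies so far, a *broadcast mechanism* either halts with an output or approaches an agent who has not yet been approached. That agent sees the history, decides whether to compute, and replies with a bit.

**Definition 1** *A mechanism is* appropriate *if it has an equilibrium, possibly mixed, in which the output equals $G(s)$ with probability one.*

A *position* $(S,k)$ consists of the set $S$ of unasked agents and the number $k$ of ones among the other secrets. Let
$$J=\{i: g(i)\neq g(i+1)\}.$$
The position is *open* if $G$ is not yet determined, that is, if $J$ meets $[k,k+|S|-1]$. An agent $j\in S$ is pivotal with probability
$$P_j=P_j(S,k)=\Pr\Big(k+\sum_{i\in S\setminus\{j\}}s_i\in J\Big).$$
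This is positive exactly when the position is open. We call $j$ *willing* if $P_j\ge\theta_j$. An agent of cost zero is always willing.

## 3 Recognizing appropriate mechanisms

Consider the following game between the center and an adversary, starting at $(N,0)$. At an open position the center asks a willing agent, and the adversary chooses the reply. The center wins on reaching a position that is not open. It loses at an open position with no willing agent.

The first lemma is the incentive condition of Smorodinsky and Tennenholtz, with individual priors.

**Lemma 1** *An appropriate broadcast mechanism exists iff the center wins this game.*

**Proof:** Use a winning strategy as the mechanism, and let all agents compute and reply truthfully. If $j$ guesses instead, the output is $G$ with $s_j$ replaced by the guess. This is wrong with probability at least $\mu_jP_j\ge c_j$. Computing and then misreporting gains nothing. So we have an equilibrium.

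Conversely, fix a mechanism and an equilibrium as in Definition 1. We argue by induction along the play. Suppose that the history reveals the secrets of the agents asked so far, and that the position is open. The mechanism cannot halt, so it asks some $j$, who is pivotal with positive probability. No reply of $j$ can have positive probability under both values of $s_j$, or the output would sometimes be wrong. Hence $j$ computes, and his reply reveals $s_j$.

He could instead send, without computing, the reply that corresponds to his likelier secret. This saves $c_j$ and loses $\mu_jP_j$, so in equilibrium he must be willing. The mechanism therefore yields a winning strategy. QED

The next lemma identifies positions whose winner is easy to find.

**Lemma 2** *Let $(S,k)$ be open.*

*(a) If at most one agent of $S$ has positive cost, and his threshold is at most 1, the center wins.*

*(b) Let $i,j\in S$ be distinct, and put $\pi=\max\{P_i,q_j,1-q_j\}$. If $\pi<\theta_i$ and $\pi+|q_i-q_j|<\theta_j$, the center loses.*

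**Proof:** For (a), ask the agents of cost zero first. If the position is still open, the last agent is pivotal with probability 1.

For (b), at any position containing both agents there are $\alpha,\beta\in[0,1]$ with $P_i=(1-q_j)\alpha+q_j\beta$ and $P_j=(1-q_i)\alpha+q_i\beta$. Thus $|P_i-P_j|\le|q_i-q_j|$. It suffices for the adversary to keep the position open with $P_i\le\pi$, because then neither agent is ever willing.

When a third agent is asked, $P_i$ is an average of its values at the two successor positions. If both are open, the adversary chooses one with the smaller value. If the reply 1 would determine $G$, then $J\cap[k,k+|S|-1]=\{k\}$ at the current position. The reply 0 then leaves the position open, and $i$ is pivotal only if $s_j=0$. Hence $P_i\le1-q_j\le\pi$. Symmetrically, if the reply 0 would determine $G$, the reply 1 gives an open position with $P_i\le q_j\le\pi$. QED

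## 4 The complexity of existence

**Theorem 1** *Deciding whether an appropriate broadcast mechanism exists is PSPACE-complete. This remains true when only three agents have positive cost and, for some $K$, $G(s)=1$ iff the number of ones is $K+1$ or $K+4$.*

Membership follows from Lemma 1, since the game lasts at most $n$ rounds and each $P_j$ is computable in polynomial time by convolution. We prove hardness in two steps. We first show that a simple game with numbers is hard, and then embed that game in the elicitation problem.

### 4.1 A Game with Two Pools

An instance of the *two-pool game* consists of two pools $L,R$ of items with positive integer weights, and a positive integer $\tau$. In each round an adversary calls a pool, and a picker takes an unused item from it. The first call is $L$. The picker wins if at some moment the total weight taken is exactly $\tau$. He loses if an empty pool is called before then.

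**Lemma 3** *Deciding whether the picker wins is PSPACE-hard.*

**Proof:** We reduce from the *subset-sum game*. In each round $t=1,\dots,T$ a universal player chooses one of two nonnegative integers $A_t^L,A_t^R$, and then an existential player chooses one of two nonnegative integers $E_t^0,E_t^1$. The existential player wins if the chosen numbers sum to a given $D$. Deciding the winner is PSPACE-complete (Fearnley & Jurdziński 2013, building on Travers 2006). By adding an initial round of zeros, we may assume that the first universal choice is $L$.

Form a directed graph on the pairs $(x,y)$ of nonnegative integers with $x+y\le T$. A vertex with $x+y=t-1<T$ has four outgoing edges:

- two $L$-edges to $(x+1,y)$, labelled $A_t^L+E_t^0$ and $A_t^L+E_t^1$;
- two $R$-edges to $(x,y+1)$, labelled $A_t^R+E_t^0$ and $A_t^R+E_t^1$.

Merge the vertices with $x+y=T$ into one sink, and number the vertices $1,\dots,V$ in topological order. Let $M$ be $D+10$ plus the sum of all labels. The items are the edges. An edge from vertex $i$ to vertex $i'$ with label $\lambda$ has weight $M^{i'}-M^i+\lambda>0$. Put $\tau=M^V-M+D$.

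Write the weight of a set of edges, minus $\tau$, as a combination of $M^0,\dots,M^V$ in the evident way. All coefficients have absolute value below $M$, so the sum is zero only if each coefficient is zero. This says that the edges form a unit flow from the origin to the sink, with label sum $D$. Since the graph is acyclic, the sets of weight $\tau$ are exactly the origin-to-sink paths with label sum $D$. Call these sets *good*.

If the existential player wins, the picker builds a good set by following his strategy from the origin.

Suppose that the universal player wins. The adversary follows his strategy as long as the picker extends a path from the origin. If this path reaches the sink, its label sum is not $D$, and no good set contains it.

Otherwise, at some stage the path ends at $v=(x,y)$ and the picker takes an edge with tail $v'=(x',y')\ne v$. A good set containing all the taken edges must visit $v$ and later $v'$. If there is such a set, then $x'>x$ or $y'>y$. In the first case every such set needs an $L$-edge between $v$ and $v'$, which has not been taken. The adversary wins by calling $R$ forever. In the second case he calls $L$ forever. QED

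### 4.2 Embedding the Game

Each item will be an agent of cost zero whose secret is almost certain. Two costly agents will be unwilling until weight at least $\tau$ has been taken. A third costly agent cannot safely be asked before one of them, and afterwards he can be made unwilling if more than $\tau$ has been taken.

**Proof of Theorem 1:** Take a two-pool game, and add to each pool two *padding* items of weight $\tau+1$. This does not change the winner. Let $W$ be the total weight of all items, and put
$$U=W-\tau,\qquad \gamma=\frac1{1000W},\qquad \varepsilon=\frac{\gamma}{1000W^2}.$$

*The agents.* An item of weight $w$ becomes an agent of cost zero. His prior is $\varepsilon w$ if the item is in $L$, and $1-\varepsilon w$ if it is in $R$. We call the unlikely value of his secret, or of his reply, a *surprise*.

There are also six *core* agents. Three of them have prior $1/2$ and cost zero. The others are $a_0,a_1,b$, with priors $\frac12-\gamma,\ \frac12+\gamma,\ \frac12$ and thresholds
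$$\theta_{a_0}=\theta_{a_1}=\theta_a=\frac{21}{32}+\frac{\gamma\,(1-\varepsilon(2U+1))}{16},\qquad \theta_b=\frac{10+\varepsilon(U-\frac12)}{16}.$$
Let $K=|R|+1$ and let $G$ be as in the theorem, so that $J=K+\{0,1,3,4\}$. The instance is computable in polynomial time.

*Pivot probabilities.* Define the *level* of a position by
$$z=k+(\text{number of unasked $R$-agents})-K.$$
Initially $z=-1$. A surprise by an $L$-agent raises $z$ by 1, and a surprise by an $R$-agent lowers it by 1. Their likely replies leave $z$ unchanged. The reply of a core agent is added to $z$. Let $\ell$ and $r$ be the unasked weights in the two pools, and put $u=\ell+r$. Weight exactly $\tau$ has been taken when $u=U$.

For an unasked core agent $j$, let $f(x)$ be the probability that $x$ plus the secrets of the other unasked core agents lies in $\{0,1,3,4\}$. Then, up to an error of at most $\eta=2\varepsilon^2W^2=\gamma\varepsilon/500$,
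$$P_j\approx f(z)+\varepsilon\ell\,\big(f(z+1)-f(z)\big)+\varepsilon r\,\big(f(z-1)-f(z)\big).\tag{1}$$
Indeed, an item of weight $w$ is the only surprise with probability between $\varepsilon w(1-\varepsilon W)$ and $\varepsilon w$. Two or more surprises have probability at most $\varepsilon^2W^2/2$.

Put $\rho_m(x)=\Pr(x+\mathrm{Bin}(m,\frac12)\in\{0,1,3,4\})$ and $\Delta\rho_m(x)=\rho_m(x+1)-\rho_m(x)$. Direct counting gives $\rho_3(0)=\rho_3(1)=5/8$, and:

| $x$ | −3 | −2 | −1 | 0 | 1 | 2 |
|---|---|---|---|---|---|---|
| $32\rho_5(x)$ | 15 | 21 | 21 | 21 | 21 | 15 |
| $16\rho_4(x)$ | 5 | 10 | 11 | 10 | 11 | 10 |
| $16\Delta\rho_4(x)$ | 5 | 1 | −1 | 1 | −1 | −5 |

If $m$ core agents other than $j$ are unasked, we also have the cruder estimate
$$|P_j-\rho_m(z)|\le2\gamma+\varepsilon W<0.01.\tag{2}$$
Call a position *full* if all six core agents are unasked. By (2), full positions with $-3\le z\le2$ are open. We need four facts.

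*Fact 1. At a full position with $z\in\{-1,0\}$, one of $a_0,a_1$ is willing iff $u\le U$.*

For these two agents $f=\rho_5\pm\gamma\Delta\rho_4$. By (1) and the table, their pivot probabilities are within $\eta$ of
$$\frac{21}{32}\pm\frac{\gamma(1-2\varepsilon u)}{16}.$$
The agent with the minus sign is unwilling. The expression with the plus sign, less $\theta_a$, equals $\gamma\varepsilon(2(U-u)+1)/16$. Its absolute value exceeds $\eta$, and it is positive iff $u\le U$.

*Fact 2. At a full position with $z=-2$ and $r\ge1$, or with $z=1$ and $\ell\ge1$, neither $a_0$ nor $a_1$ is willing.*

In (1), the term $\rho_5$ contributes at most $21/32-3\varepsilon/16$. The term $\pm\gamma\Delta\rho_4$ contributes at most $\gamma/16+\gamma\varepsilon W/4$. Since $\theta_a\ge21/32+\gamma/16-\gamma\varepsilon W/8$, we get
$$P_j-\theta_a\le-\tfrac{3}{16}\varepsilon+\tfrac38\gamma\varepsilon W+\eta<0.$$

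*Fact 3. The center loses at a full position with $z\in\{-3,2\}$. At a full position with $-2\le z\le1$, it loses by asking a core agent other than $a_0,a_1$.*

In the first case $\rho_5(z)=15/32$. In the second the adversary replies so that $z\in\{-2,0,2\}$, where $\rho_4(z)=10/16$. In both cases (2) gives $0<P_{a_0}<0.635$. Since $\theta_a>0.656$, Lemma 2(b) applies to $a_0$ and $a_1$.

*Fact 4. Suppose that exactly one core agent has been asked, and that he is $a_0$ or $a_1$. If $z=\pm1$, or if $z=0$ and $u\ge U$, then $b$ is willing. If $z=0$ and $u<U$, the center loses.*

For $z=\pm1$, (2) gives $P_b>0.67>\theta_b$. Now let $z=0$. For agent $b$ we have $f=\rho_4\pm\gamma\Delta\rho_3$. Thus $f(0)=10/16$ exactly, and $|f(\pm1)-11/16|\le\gamma$. By (1),
$$\Big|P_b-\frac{10+\varepsilon u}{16}\Big|\le\gamma\varepsilon W+\eta<\frac{\varepsilon}{32}.$$
So $b$ is willing iff $u\ge U$. If $u<U$, then $0.6<P_b<\theta_b<0.626$. Lemma 2(b) applies, with $i=b$ and $j$ the unasked one of $a_0,a_1$.

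*If the picker wins, so does the center.* Interpret level $-1$ as the call $L$, and level $0$ as the call $R$. Asking an item from the called pool keeps $z$ in $\{-1,0\}$. The center follows the picker's strategy until $u=U$. By Fact 1 it can then ask one of $a_0,a_1$, after which $z\in\{-1,0,1\}$. By Fact 4 it can ask $b$. It now wins by Lemma 2(a).

*If the picker loses, so does the center.* We first note two kinds of full positions that are losing.

(i) Suppose that $z\in\{-1,0\}$ and $u<U$. The adversary gives no surprises. When the first core agent is asked, he replies so that $z=0$. The center loses by Fact 3 or Fact 4.

(ii) Suppose that $z=-2$ and $r\ge1$. By Facts 2 and 3, every core agent is either unwilling or fatal to ask. The adversary gives likely replies for $L$-agents, which preserves the situation. For an $R$-agent he gives a surprise, reaching $z=-3$, where Fact 3 applies. The case $z=1$, $\ell\ge1$ is symmetric.

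Now consider a full position with $z\in\{-1,0\}$ and $u>U$, such as the initial one. Less than $\tau$ has been taken, so all padding items are unasked. By Facts 1 and 3 the center must ask an item.

If the item is not in the called pool, the adversary gives a surprise. A padding item of that item's pool remains, so we are in case (ii).

If the item is in the called pool, the adversary can choose the next level freely in $\{-1,0\}$. He chooses it according to his winning strategy in the two-pool game, and so $u$ never equals $U$. Eventually $u<U$, and we are in case (i).

By Lemmas 1 and 3, the theorem follows. QED

The zero costs are not essential. At an open position $P_j\ge\prod_{i\in N}\mu_i$, so an agent with this positive threshold is also always willing.

### 4.3 Majority

A simpler construction applies to the majority function.

**Theorem 2** *Deciding whether an appropriate broadcast mechanism exists is NP-hard for simple majority, even when only three agents have positive cost.*

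**Proof:** We reduce from Subset Sum (Karp 1972). We are given positive integers $w_1,\dots,w_p$ with sum $W$, and an integer $1\le U\le W$. The question is whether some subset sums to $U$. Put $n=2p+3$, $\varepsilon=1/(16W^2)$ and $\beta=\varepsilon/(8n)$.

- The *low* agents are $p$ items with priors $\varepsilon w_i$, and an agent $\omega$ with prior $\beta$.
- The *high* agents are an agent $a$ with prior $1/2$, an agent $b$ with prior $1-\beta$, and $p$ dummies with prior $1-\beta$.

Items and dummies have cost zero, and
$$\theta_\omega=1,\qquad\theta_a=1-\varepsilon(U+\tfrac12),\qquad\theta_b=\varepsilon(U-\tfrac12).$$
Agent $\omega$ is unwilling unless he is the only unasked agent.

Let $z=k+(\text{number of unasked high agents})-(p+2)$, which is initially 0. Here a *surprise* is a 1 from a low agent, which raises $z$, or a 0 from a high agent, which lowers it. Let $Y$ be the net change in $z$ that the secrets of the other unasked agents would cause. A high agent is pivotal iff $z+Y=0$, and a low agent iff $z+Y=-1$.

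Let $u$ be the unasked item weight. If the agents counted in $Y$ include all unasked items but not $a$, then
$$|\Pr(Y=0)-(1-\varepsilon u)|\le\varepsilon/4,\qquad|\Pr(Y=1)-\varepsilon u|\le\varepsilon/4,$$
since both errors are at most $\varepsilon^2W^2+n\beta$. Consequently:

- $a$ is willing iff $z=0$ and $u\le U$;
- if $a$ has been asked and $z=-1$, then $b$ is willing iff $u\ge U$.

Suppose that no subset sums to $U$. The adversary gives exactly one surprise, when a high agent is first asked. Until then $z=0$ and the position is open. Afterwards $z=-1$, and the position is open while $\omega$ is unasked. If that first high agent is not $a$, then $a$ is never willing again. If he is $a$, then $u\le U$, hence $u<U$, and $b$ is never willing again. In either case $\omega$ is never willing, and the center loses.

Suppose that some subset sums to $U$. The center asks the items outside it, one by one. If there is no surprise, it reaches $z=0$, $u=U$ and asks $a$. Then $z\in\{-1,0\}$, and $b$ is willing at both levels. The center asks $b$ and wins by Lemma 2(a).

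If there is a surprise, then $z=1$, and the center asks $b$ at once. He is willing, because he is pivotal when $a$ is the only surprise among the others, which has probability at least $1/4$. Now $z\ge0$. The center asks all remaining items, and then asks dummies as long as $z>0$. If $z=0$ is reached, then $a$ is willing, and after asking him Lemma 2(a) applies. Otherwise only $a$ and $\omega$ remain and $z\ge1$, so the majority is determined. QED

## 5 Extensions: Private Channels and Lotteries

In a *private mechanism* the center may use hidden random choices. An approached agent sees only a message chosen by the center. This class contains the broadcast mechanisms, as well as the partial information and probabilistic mechanisms of Smorodinsky and Tennenholtz (2004).

### 5.1 Query Budgets

Let $I_j=P_j(N,0)$. Define the *budget* of $j$ by $B_j=\min\{1,\mu_jI_j/c_j\}$, with $B_j=1$ if $c_j=0$. The following is a revelation argument, in the spirit of Smorodinsky and Tennenholtz (2006) and Gershkov and Szentes (2009).

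**Lemma 4** *An appropriate private mechanism exists iff some lottery over decision trees computing $G$ queries each $s_j$ with probability $\delta_j\le B_j$. Under this correspondence $\delta_j$ is the probability that $j$ computes.*

**Proof:** Take an appropriate mechanism and its equilibrium. Fix the random choices of the center and of the agents, and regard each computation as a query. This gives a lottery over decision trees computing $G$. Agent $j$ earns $1-c_j\delta_j$. He could instead never compute, and behave as if his secret had its likelier value. The output would be $G$ with that value in place of $s_j$, and he would earn $1-\mu_jI_j$. Hence $c_j\delta_j\le\mu_jI_j$.

Conversely, let the center draw a tree and follow it, sending the same message to everyone it approaches. Truthful computation earns $1-c_j\delta_j$. If $j$ guesses, the tree outputs $G$ with the guess in place of $s_j$, whether or not it queries him. He then earns at most $1-\mu_jI_j$. Misreporting after computing gains nothing. QED

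Hellerstein, Özkan and Sellie (2011) solve the following *max-throughput* problem in polynomial time. The input is a $k$-of-$n$ function, arbitrary priors, and positive limits $B_j$. One assigns nonnegative weights to the decision trees for the function, so that the weighted sum of the probabilities of querying $j$ is at most $B_j$ for every $j$. The goal is to maximize the total weight. By Lemma 4, an appropriate mechanism exists iff the optimum is at least 1. In contrast with Theorem 2, we obtain:

**Proposition 1** *For $k$-of-$n$ functions, including majority, the existence of an appropriate private mechanism can be decided in polynomial time for arbitrary priors.*

### 5.2 All Anonymous Functions

We use a classical fact about majorization (see Marshall & Olkin 1979).

**Lemma 5** *Let $t_1\ge\dots\ge t_m$ and $B_1\ge\dots\ge B_m$ be rationals with $\sum_{j\ge i}t_j\le\sum_{j\ge i}B_j$ for all $i$. One can compute in polynomial time a lottery over at most $m$ permutations $\sigma$ such that $\mathbb E[t_{\sigma(j)}]\le B_j$ for all $j$.*

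**Proof:** If no lottery satisfies the inequalities, separation gives $\lambda\ge0$ with $\sum_j\lambda_jB_j<\sum_j\lambda_jt_{\sigma(j)}$ for every $\sigma$. Let $\lambda'$ be the increasing rearrangement of $\lambda$. The rearrangement inequality and summation by parts give
$$\sum_j\lambda_jB_j\ge\sum_j\lambda'_jB_j\ge\sum_j\lambda'_jt_j,$$
a contradiction.

To compute the lottery, find a doubly stochastic matrix $X$ with $Xt\le B$ by linear programming, and take its Birkhoff decomposition. The permutations of $t$ lie in a hyperplane, so Carathéodory's procedure reduces the support to $m$. QED

**Theorem 3** *Fix $d$. For anonymous functions and at most $d$ distinct priors, there is a polynomial algorithm that decides whether an appropriate private mechanism exists. If one exists, the algorithm outputs one of minimum expected total cost.*

**Proof:** Class $h\in\{1,\dots,d\}$ consists of the $n_h$ agents with prior $p_h$. List them by increasing cost, so that their budgets satisfy $B_{h,1}\ge\dots\ge B_{h,n_h}$.

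A *state* $(\mathbf i,k)$, with $\mathbf i=(i_1,\dots,i_d)$, records the number of agents asked in each class and the number of ones heard. It determines whether the position is open. For each open state and each $h$ with $i_h<n_h$, introduce a variable $x_h(\mathbf i,k)\ge0$. All other values of $x$ are zero. With $\mathbf e_h$ the $h$-th unit vector, require at every open state that
$$\sum_hx_h(\mathbf i,k)=\mathbf 1_{(\mathbf i,k)=(\mathbf 0,0)}+\sum_h\Big[(1-p_h)\,x_h(\mathbf i-\mathbf e_h,k)+p_h\,x_h(\mathbf i-\mathbf e_h,k-1)\Big].\tag{3}$$
Let $t_{h,j}$ be the sum of $x_h(\mathbf i,k)$ over the states with $i_h=j-1$. Introduce variables $y_{h,1}\ge\dots\ge y_{h,n_h}\ge0$, and require for all $h$ and $i$ that
$$y_{h,i}\le B_{h,i},\qquad\sum_{j\ge i}t_{h,j}\le\sum_{j\ge i}y_{h,j}.\tag{4}$$
Minimize $\sum c_{h,j}y_{h,j}$. This linear program has $O(d(n+1)^{d+1})$ variables and constraints.

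Take a lottery as in Lemma 4. We may assume that its trees never repeat a query and stop as soon as $G$ is determined. Let $x_h(\mathbf i,k)$ be the probability of reaching $(\mathbf i,k)$ and then querying class $h$. Each new secret is independent of the past, so (3) holds. If $Q_h$ is the number of queries to class $h$, then $t_{h,j}=\Pr(Q_h\ge j)$.

Any $n_h-i+1$ agents of class $h$ together receive at least $\max(Q_h-i+1,0)$ queries. The expectation of this quantity is $\sum_{j\ge i}t_{h,j}$. Let $y_{h,1},\dots,y_{h,n_h}$ be the query probabilities in class $h$, sorted in decreasing order. Sorting preserves the budget bounds and does not increase the cost. So (4) holds, and the objective is at most the cost of the lottery.

Conversely, take a feasible solution and fix any order within each class. At an open state $(\mathbf i,k)$, choose class $h$ with probability proportional to $x_h(\mathbf i,k)$, and ask its next agent. By (3) and induction, the probability of reaching $(\mathbf i,k)$ and choosing $h$ is $x_h(\mathbf i,k)$, whatever the orders are. The agent in place $j$ of class $h$ is therefore asked with probability $t_{h,j}$, and these numbers are nonincreasing in $j$.

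Now draw the order in each class in advance, by applying Lemma 5 to $t_h$ and $y_h$. Agent $(h,j)$ is asked with probability at most $y_{h,j}\le B_{h,j}$. By Lemma 4 the mechanism is appropriate, and its cost is at most the objective. QED

For a common prior the program reduces to an explicit criterion.

**Theorem 4** *Suppose that all priors equal $q$ and that $c_1\le\dots\le c_n$. Let $t_j$ be the probability that $j-1$ secrets leave $G$ undetermined. An appropriate private mechanism exists iff*
$$\sum_{j=i}^nt_j\ \le\ \sum_{j=i}^n\min\Big\{1,\frac{\min(q,1-q)\,t_n}{c_j}\Big\}\qquad\text{for }i=1,\dots,n,$$
*where a term with $c_j=0$ equals 1. In that case a hidden lottery over at most $n$ fixed orders is appropriate, and it can be computed in polynomial time.*

**Proof:** The first $n-1$ secrets leave $G$ undetermined exactly when the last agent is pivotal. Thus $I_j=t_n$, and the terms on the right are the budgets. For $d=1$, equations (3) have a unique solution, and it gives $t_{1,j}=t_j$. So (4) is feasible iff the displayed inequalities hold. Lemma 5 supplies the lottery. QED

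In Example 2 we have $t=(1,1,\frac12)$, and the criterion is exactly $c\le0.3$.

## 6 Discussion

The polynomial existence test of Smorodinsky and Tennenholtz (2004) depends on the common prior in an essential way. With a common prior, the choice of an agent does not affect later pivot probabilities. With unequal priors, these probabilities record which agents have been asked, and under broadcast every history imposes its own constraint. Privacy replaces these constraints by a single budget for each agent.

Private channels were studied by Smorodinsky and Tennenholtz (2006), whose results concern the sequential structure and low communication of appropriate mechanisms. Their 2004 paper points out that this companion work does not treat existence, and states that privacy and randomness can each help. Theorem 4 determines exactly what the two achieve together. Hidden random orders also appear in the optimal voting schemes of Gershkov and Szentes (2009), where identical voters acquire noisy signals about a common state.

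Lemma 4 connects elicitation with throughput problems in sequential testing (Kodialam 2001; Condon *et al.* 2009; Hellerstein, Özkan, & Sellie 2011). The algorithm behind Proposition 1 belongs to that literature. The tail inequalities in Theorems 3 and 4 are analogous to its saturated suffix conditions, which concern $1$-of-$n$ and conservative $k$-of-$n$ testing.

Some questions are not settled here. Our reductions use many distinct priors and exponentially small margins. They leave open the broadcast problem with a bounded number of priors, and with approximate incentives. For majority under broadcast we have shown NP-hardness and membership in PSPACE, but not the exact complexity. Finally, our algorithms for private mechanisms do not cover arbitrary anonymous functions with an unbounded number of priors.

## References

Condon, A.; Deshpande, A.; Hellerstein, L.; and Wu, N. 2009. Algorithms for distributional and adversarial pipelined filter ordering problems. *ACM Transactions on Algorithms* 5(2).

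Fearnley, J., and Jurdziński, M. 2013. Reachability in two-clock timed automata is PSPACE-complete. arXiv:1302.3109.

Gershkov, A., and Szentes, B. 2009. Optimal voting schemes with costly information acquisition. *Journal of Economic Theory* 144(1):36–68.

Hellerstein, L.; Özkan, Ö.; and Sellie, L. 2011. Max-throughput for (conservative) $k$-of-$n$ testing. arXiv:1109.3401.

Karp, R. M. 1972. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 85–103.

Kodialam, M. S. 2001. The throughput of sequential testing. In *Proceedings of IPCO*.

Marshall, A. W., and Olkin, I. 1979. *Inequalities: Theory of Majorization and Its Applications*. Academic Press.

Smorodinsky, R., and Tennenholtz, M. 2004. Sequential information elicitation in multi-agent systems. In *Proceedings of UAI*. arXiv:1207.4165.

Smorodinsky, R., and Tennenholtz, M. 2006. Overcoming free riding in multi-party computations: the anonymous case. *Games and Economic Behavior* 55:385–406.

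Travers, S. 2006. The complexity of membership problems for circuits over sets of integers. *Theoretical Computer Science* 369:211–229.
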